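\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbf W}
\newcommand{\RR}{\mathbf R}
\newcommand{\NN}{\mathbf N}
\newcommand{\UU}{\mathbf U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\frob}{\mathrm{frob}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
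\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mot}[thm]{Motto}
\newtheorem{qu}[thm]{Question}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}


\begin{document}
\title{The Uplifting Pattern in arbitrary depth, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florence's Uplifting Pattern aims at lifting an equivariant extension of vector bundles to Witt vectors of length two, by changing the group and the base. We establish it for Witt vectors of any length, over any base ring, and we find the coarsest base-change for which it holds. The base-change originally proposed is shown to be insufficient. For cyclotomic pairs, we bound the Frobenius twist that is required, optimally if $p$ is odd. Over a finite field, the base-change can be avoided exactly for summands of permutation modules. Lastly, for every prime $p$, we give a degree two class of a finite $p$-group that does not lift mod $p^2$, even after all its suspensions are performed at once. This refutes the descent step in the proposed proof of the Smoothness Theorem. The Smoothness Conjecture itself is not decided.
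\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\noindent Let $p$ be a prime and let $e\geq 1$ be an integer, the \emph{depth}. Let $G$ be a profinite group, acting on a free $\Z/p^{e+1}$-module of rank one $\Z/p^{e+1}(1)$. De Clercq and Florence call this pair \emph{$(n,e)$-cyclotomic} if the reduction
\[H^n(H,\Z/p^{e+1}(n))\longrightarrow H^n(H,\F_p(n))\]
is onto for all open subgroups $H\subset G$. For $n=1$, this is what Kummer theory says about absolute Galois groups. Behind the present work lies their Smoothness Conjecture (\cite{DCF0}, Conjecture 14.25), in the following form.\\

\noindent (S): A $(1,e)$-cyclotomic pair is $(n,e)$-cyclotomic, for every $n\geq 1$.\\

\noindent The Uplifting Pattern was devised in \cite{F} to attack (S) in depth one. Its input is an equivariant extension of the trivial bundle by a vector bundle $V$, together with a lift of $V$. Its output is a lift of the extension, with the prescribed kernel. The coefficients are a ring scheme $\W_2^{[r]}$, a form of $\W_2$ twisted $r$ times by Frobenius. There are two costs: the group is enlarged, by a process called \emph{suspension}, and the base is replaced by an \emph{uplifting scheme}. The proof of (S) in depth one that is proposed in \cite{DCF3} applies the Pattern, and then undoes the base-change.

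We carry out the Pattern in every depth, we measure both costs, and we show that the base-change cannot be undone. Write $\RR$ for the ring scheme $\W_{e+1}^{[r]}$ of Section \ref{secR}.

\begin{thmA}[The Uplifting Pattern]
Let $\Gamma_0$ be a flat affine group scheme, over an affine scheme $S$. Let $V_\RR$ be a $\Gamma_0\RR$-bundle over $S$, with reduction $V$. There is a canonical $\Gamma_0$-scheme $\UU\to S$, which is a tower of $e$ torsors under vector bundles, with the following properties.
\begin{enumerate}
\item Let $\Gamma\to\Gamma_0$ and $\theta:\Gamma\to\RR^\times$ be homomorphisms of flat affine $S$-group schemes. Upon suspension $\Gamma'\to\Gamma$ and base-change to $\UU$, an extension of $\Gamma$-bundles
$0\to V(\theta)\to E\to\mathcal O_S\to 0$
lifts to an extension of $\Gamma'\RR$-bundles
\[0\to V_\RR(\theta)\to E_\RR\to\RR\to 0.\]
\item Let $T$ be an affine $\Gamma_0$-scheme over $S$. Item (1) holds with $T$ in place of $\UU$, for all $\Gamma$, $\theta$ and $E$, if and only if there is a $\Gamma_0$-equivariant $S$-morphism $T\to\UU$.
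\end{enumerate}
\end{thmA}

\noindent In \cite{F}, Propositions 14.4 and 14.10, the depth is one, the base is $p$-torsion-free, and $V$ must lift to a $\W_{r+2}$-bundle. These restrictions are all removed. Our scheme $\UU$ is new even in depth one: it parametrises retractions of the Verschiebung, whereas that of \cite{F} parametrises its lifts. This matters, since Proposition \ref{propcounter} below is a rank one counterexample to \cite{F}, Proposition 14.4, as stated there.

The next result says that cyclotomic pairs factor through the suspension. The module $\RR(V)$ is the Teichm\"uller lift of $V$ (Section \ref{secU}).

\begin{thmB}
Let $(G,\Z/p^{e+1}(1))$ be a $(1,e)$-cyclotomic pair, acting on an $\F_p$-algebra $A$. Let $V$ be a $G$-bundle over $A$. Let $C:G\to V(1)$ be a cocycle, whose values span an $\F_p$-vector space of dimension $d$. If $r\geq d-2$, then $C$ lifts to a cocycle $G\to\RR(V)(1)$. For odd $p$ and every $d\geq3$, the bound $d-2$ cannot be lowered.
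\end{thmB}

\noindent That some $r$ works is Theorem A of \cite{DCF1}; see also \cite{F}, Proposition 14.5. Our proof sums over the hyperplanes of a finite module. This idea comes from the integral formulas and the Stable Lifting Theorems of \cite{DCF0}, which deal with divided power coefficients. What we add is the bound for $\RR(V)$, independent of $e$, $G$ and $A$, and its optimality.

Over a finite field, the fixed points of $\UU$ detect exactly when no base-change is needed.

\begin{thmC}
Let $k$ be a finite field of characteristic $p$. Let $V_{e+1}$ be a finite free $\W_{e+1}(k)$-module, with a linear action of a finite group $G_0$, and with reduction $V$. Let $r\geq\dim_{\F_p}(V)-2$. The following are equivalent.
\begin{enumerate}
\item For every $(1,e)$-cyclotomic pair and every homomorphism $G\to G_0$, the arrow $H^1(G,V_{e+1}(1))\to H^1(G,V(1))$ is onto.
\item The same holds for absolute Galois groups of fields containing $\C$.
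\item The $\W_{e+1}(k)[G_0]$-module $V_{e+1}$ is a direct summand of a permutation module.
\item The uplifting scheme of $V_{e+1}$ has a $G_0$-fixed $k$-point.
\end{enumerate}
\end{thmC}

\noindent The closest earlier result is Merkurjev and Scavia's description of the negligible classes of degree two \cite{MS}, which is related to (2) when $e=1$. We argue directly, with a coflasque torus as in \cite{CTS}.

Our last result concerns the passage from degree one to degree two.

\begin{thmD}
There is a finite group $G_0$, of order $p^8$ if $p$ is odd and $2^{12}$ if $p=2$, a class $c\in H^2(G_0,\F_p)$, and a surjection of pro-$p$-groups $G_1\to G_0$, such that the following holds.
\begin{enumerate}
\item For every subgroup $H\subset G_0$ and every $m\geq1$, every homomorphism $H\to\Z/p^m$ lifts to a $\Z_p$-valued homomorphism on the preimage of $H$ in $G_1$.
\item The inflation of $c$ to $G_1$ does not lift to $H^2(G_1,\Z/p^2)$.
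\end{enumerate}
\end{thmD}

\noindent By (1), the group $G_1$ factors through all suspensions of cocycles of $G_0$, for $r$ large. So no choice of uplifting scheme can make a single round of suspensions prove (S), and the descent statement of \cite{DCF3}, \S3.7 is false for $n=2$ (Section \ref{secdesc}).

The proof uses the cycle class $\beta P^1\beta(c)$. Classes of this shape are familiar from the Chow ring of $B\mathrm{PGL}_p$ (\cite{Vi}, \cite{Gu}), and Benoist and Ottem \cite{BO} used Steenrod operations in a similar way, to obstruct push-forwards. We obtain on the way that the Chow ring of $BG_0$ is not generated by transferred Euler classes. Totaro had suggested the contrary for all finite groups (\cite{T1}, \S4). To our knowledge, the only previous counterexample was Guillot's, for $p=2$ (see \cite{T2} and the introduction of \cite{X}).

We stress that (S) is neither proved nor disproved here. Item (1) of Theorem D concerns only those open subgroups of $G_1$ that come from $G_0$, so it does not make $G_1$ a counterexample to (S). For the cases in which (S) is known, see \cite{Q} and the introduction of \cite{P}.\\

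\noindent The text is organised as follows. Numbers in \cite{F} and \cite{DCF3} refer to the arXiv versions bearing the titles given in the bibliography.
\begin{itemize}
\item Sections \ref{secR} and \ref{secU} construct $\RR$, the module $\RR(V)$ and the scheme $\UU$. For $e=1$, the first two are due to Florence, as is suspension.
\item Section \ref{secUP} proves Theorem A, and examines the uplifting scheme of \cite{F}.
\item Section \ref{seccyclo} proves the lifting statement of Theorem B. Its optimality, and Theorem C, are in Section \ref{secopt}.
\item Section \ref{secD} proves Theorem D. It is the only place where motivic cohomology occurs.
\end{itemize}

\section{Notation, conventions.}

\noindent Throughout, $e\geq1$ and $r\geq0$ are integers, and $q:=p^{r+1}$. Rings are commutative. The dual of an $\F_p$-vector space $M$ is $M^*$. Profinite groups act on rings and bundles with open kernel, and their cocycles are continuous.

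We write $\W_n$ for the $p$-typical Witt vectors of length $n$, a ring scheme over $\Z$. Its Frobenius $\Frob:\W_{n+1}\to\W_n$, Verschiebung $\Ver$ and Teichm\"uller section $\tau$ satisfy
\[\Frob\circ\Ver=p,\qquad x\,\Ver(y)=\Ver(\Frob(x)y),\qquad \Frob(\tau(a))=\tau(a^p).\]
In characteristic $p$, we write $\frob$ for the coordinatewise $p$-th power. Then $\Frob$ is $\frob$ followed by truncation, and $p=\Ver\circ\frob$ on Witt vectors of infinite length.

\begin{defi}\label{defiover}
Let $G_0$ be a finite quotient of $G$, through which $G$ acts on $\F_p(1)$. The pair $(G,\Z/p^{e+1}(1))$ is \emph{$(1,e)$-cyclotomic over $G_0$} if, for every subgroup $H\subset G_0$ with preimage $\tilde H\subset G$, the inflation of every class of $H^1(H,\F_p(1))$ lifts to $H^1(\tilde H,\Z/p^{e+1}(1))$.
\end{defi}

\noindent A $(1,e)$-cyclotomic pair has this property over every such $G_0$. The following remark will serve three times.

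\begin{lem}\label{lemtrans}
Let $D$ be a domain and let $f\in D[t]$. If $f(t+a)=f(t)$ for more than $\deg(f)$ elements $a\in D$, then $f$ is constant.
\end{lem}
\begin{dem}
These elements are roots of $f-f(0)$.
\end{dem}

\section{The ring scheme $\W_{e+1}^{[r]}$.}\label{secR}

\noindent In $\W_{e+r+1}(\Z[a,a'])$, write $\tau(a)+\tau(a')-\tau(a+a')=\Ver(s)$. Put $\Sigma(a,a'):=\Frob^r(s)\in\W_e(\Z[a,a'])$. Applying $\Frob^{r+1}$ gives
\begin{equation}\label{eqcarry}
p\,\Sigma(a,a')=\tau(a^q)+\tau(a'^q)-\tau((a+a')^q).
\end{equation}

\begin{defi}
Let $\RR=\W_{e+1}^{[r]}$ be the $\Z$-scheme $\A^1\times\W_e$, with the laws
\begin{align*}
(a,b)+(a',b')&:=(a+a',\ b+b'+\Sigma(a,a')),\\
(a,b)\cdot(a',b')&:=(aa',\ \tau(a^q)b'+\tau(a'^q)b+pbb').
\end{align*}
Put $\rho(a,b):=a$ and $\Phi(a,b):=\tau(a^q)+pb\in\W_e$. Put $\tau(a):=(a,0)\in\RR$. For $0\leq i<e$, put
\[\Phi_i:=\Frob^i\circ\Phi:\RR\to\W_{e-i},\qquad \nu_i:\W_{e-i}\to\RR,\quad \mu\mapsto(0,\Ver^i(\mu)).\]
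Denote the image of $\nu_i$ by $\NN_i$, and set $\NN_e:=0$.
\end{defi}

\noindent By (\ref{eqcarry}), the map $(\rho,\Phi):\RR\to\A^1\times\W_e$ respects both laws. It is injective on $p$-torsion-free rings. Hence $\RR$ is a ring scheme, and $\rho$ and the $\Phi_i$'s are ring homomorphisms. For $r=0$ one gets $\W_{e+1}$, and for $e=1$ one gets the ring scheme $\W_2^{[r]}$ of \cite{F}. There is the formula
\begin{equation}\label{eqideal}
\lambda\,\nu_i(\mu)=\nu_i(\Phi_i(\lambda)\mu).
\end{equation}
Thus the $\NN_i$'s are ideals. The quotient $\RR/\NN_k$ is $\W_{k+1}^{[r]}$ (that is $\A^1$, if $k=0$). The quotient $\NN_k/\NN_{k+1}$ is the additive group, on which $\lambda\in\RR$ acts through the first coordinate $w_k(\lambda)$ of $\Phi_k(\lambda)$.

\begin{lem}\label{lemR}
\begin{enumerate}
\item The morphisms $\Phi_i$ are faithfully flat.
\item The open subscheme $\RR^\times\subset\RR$ is schematically dense, after any base-change.
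\item Let $B$ be a subring of a perfect $\F_p$-algebra $B'$. Then
\[\RR(B)\longrightarrow\W_{e+1}(B'),\qquad (a,b)\mapsto\tau(a)+\Ver(\frob^{-r}(b))\]
is an injective ring homomorphism, which is bijective if $B=B'$. In particular $\RR(\F_p)=\Z/p^{e+1}$.
\end{enumerate}
\end{lem}
\begin{dem}
(1) The morphism $\Phi_i$ is a homomorphism of smooth $\Z$-group schemes. It is onto on geometric points: in characteristic $p$ by perfectness, and otherwise by using ghost coordinates. So it is flat on each fiber, hence flat.

(2) An element is invertible if and only if it acts invertibly on $\RR/\NN_0$ and on every $\NN_k/\NN_{k+1}$. So $\RR^\times$ is the principal open set of the polynomial $f:=\rho\prod_kw_k$. Since $f(1)=1$, the coefficients of $f$ generate $\Z$. Hence $f$ is a non-zero-divisor over every ring.

(3) In characteristic $p$, $\Sigma$ is the truncation of $\frob^r(s)$, which gives additivity. Multiplicativity follows from $\tau(a)\Ver(y)=\Ver(\tau(a^p)y)$ and $\Ver(y)\Ver(y')=\Ver(pyy')$. The rest is clear.
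\end{dem}

\section{Teichm\"uller lifts and the uplifting scheme.}\label{secU}

\noindent Let $S=\Spec(A)$. An \emph{$\RR$-bundle} of rank $d$ over $S$ is an $S$-scheme in $\RR$-modules $V_\RR$, Zariski-locally isomorphic to $\RR^d$. Its \emph{reduction} is the vector bundle $V:=V_\RR/\NN_0V_\RR$; the projection is again denoted by $\rho$. The quotients $\NN_kV_\RR/\NN_{k+1}V_\RR$ are vector bundles. Consequently, extensions of $\RR$-bundles over an affine scheme split. A \emph{$\Gamma\RR$-bundle} is an $\RR$-bundle with an $\RR$-linear action of a group scheme $\Gamma$.

\subsection{The module $\RR(V)$.}

\begin{defi}
Let $V$ be a vector bundle over $S$. For an $A$-algebra $A'$, consider the graded ring $B:=\Sym_{A'}(V\otimes_AA')$. Put
\[\RR(V)(A'):=\{(a,(b_0,\ldots,b_{e-1}))\in\RR(B)\ :\ a\in B_1,\ b_i\in B_{qp^i}\}.\]
\end{defi}

\noindent These are the elements $y\in\RR(B)$ that are sent to $\tau(t)y$, when $V$ is rescaled by an indeterminate $t$. So they form an $\RR(A')$-submodule. The functor $\RR(V)$ is represented by $V\times\prod_{i<e}\Sym^{qp^i}(V)$, and has a linear projection $\rho:\RR(V)\to V$. The construction is functorial in $V$, and in the base ring. For $e=1$, it is the module $\RR(V)$ of \cite{F}.

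Suppose that $V$ has a basis $x_1,\ldots,x_d$. Let $\Lambda$ be the set of pairs $(i,m)$, where $0\leq i<e$ and $m$ is a monomial of degree $qp^i$, subject to two conditions: $m$ is not a power of a single $x_j$, and $m$ is not a $p$-th power if $i\geq1$.

\begin{lem}\label{lemcoord}
There is an isomorphism of schemes in $\RR$-modules
\begin{align*}
\RR^d\oplus\bigoplus_{(i,m)\in\Lambda}\NN_i&\longrightarrow\RR(V),\\
\big((\lambda_j),(\nu_i(\mu_{i,m}))\big)&\longmapsto\sum_j\lambda_j\tau(x_j)+\sum_{(i,m)}\nu_i(\mu_{i,m}\tau(m)).
\end{align*}
\end{lem}
\begin{dem}
This map is linear, by (\ref{eqideal}). Filter both sides by means of the ideals $\NN_k$. On the top quotient, one gets the identity of $V$. The $k$-th graded piece of the target is $\Sym^{qp^k}(V)$. For a scalar $a$, one has
\[\nu_k(\tau(a))\,\tau(x_j)=\nu_k(\tau(ax_j^{qp^k})),\qquad \nu_i\big(\Ver^{k-i}(\tau(a))\,\tau(m)\big)=\nu_k(\tau(am^{p^{k-i}})).\]
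Every monomial of degree $qp^k$ is, in exactly one way, either $x_j^{qp^k}$, or $m^{p^{k-i}}$ with $(i,m)\in\Lambda$ and $i\leq k$. So the map is bijective on graded pieces.
\end{dem}

\begin{lem}\label{lemhom}
Over any ring $A$, evaluation at $\nu_i(1)$ is a bijection from the set of $\RR$-linear morphisms $\NN_i\to\RR$ onto $\NN_i(A)$.
\end{lem}
\begin{dem}
Let $f$ be such a morphism, and write $f(\nu_i(1))=(a,(b_k))$. By (\ref{eqideal}) and Lemma \ref{lemR}(1), the morphism $\RR\to\NN_i$, $\lambda\mapsto\lambda\nu_i(1)$ is faithfully flat. So this value determines $f$. Over $A[t]$, one has
\[(ta,(t^{qp^k}b_k))=\tau(t)f(\nu_i(1))=f(\nu_i(\tau(t^{qp^i}))).\]
The right side has coordinates in $A[t^{qp^i}]$. Hence $a=0$, and $b_k=0$ for $k<i$. In other words, $f(\nu_i(1))\in\NN_i(A)$. Conversely, $\nu_i(\kappa)$ is the value of the linear morphism $\nu_i(\mu)\mapsto\nu_i(\kappa\mu)$.
\end{dem}

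\subsection{The uplifting scheme.}

\begin{defi}
Let $V_\RR$ be an $\RR$-bundle over $S$, with reduction $V$. Its \emph{uplifting scheme} $\UU=\UU(V_\RR)$ is the functor sending an $S$-scheme $T$ to the set of $\RR$-linear morphisms of $T$-schemes
\[\Psi:\RR(V)_T\longrightarrow(V_\RR)_T\quad\text{such that}\quad\rho\circ\Psi=\rho.\]
\end{defi}

\noindent A group scheme acting on $V_\RR$ acts on $\UU$ by conjugation. Writing $\Psi_u$ for the morphism that corresponds to a point $u$, this reads as
\begin{equation}\label{eqequiv}
\Psi_{gu}(gy)=g\Psi_u(y).
\end{equation}

\begin{prop}\label{propU}
The functor $\UU$ is a smooth affine $S$-scheme. There is a canonical tower $\UU=\UU_e\to\cdots\to\UU_0=S$, in which $\UU_{k+1}\to\UU_k$ is a torsor under a vector bundle of rank $d\binom{qp^k+d-1}{d-1}$.
\end{prop}
\begin{dem}
The functor $\UU$ is a Zariski sheaf. Locally on $S$, choose a basis $(\tilde x_j)$ of $V_\RR$, with reduction $(x_j)$. By Lemmas \ref{lemcoord} and \ref{lemhom}, giving $\Psi$ amounts to choosing freely the vectors
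\[\Psi(\tau(x_j))-\tilde x_j\in\NN_0^d\quad(1\leq j\leq d),\qquad \Psi(\nu_i(\tau(m)))\in\NN_i^d\quad((i,m)\in\Lambda).\]
So $\UU$ is locally an affine space, and is representable. This description also shows that $\Psi$ respects the filtrations by the $\NN_k$'s.

Let $\UU_k$ be the uplifting scheme of $V_\RR/\NN_kV_\RR$, in depth $k$. Reduction defines $\UU_{k+1}\to\UU_k$. In the coordinates above, it drops the entries that lie in $\NN_k/\NN_{k+1}$. It is thus a torsor under the group of $\RR$-linear morphisms from $\RR(V)$ to the vector bundle $\NN_kV_\RR/\NN_{k+1}V_\RR$ that are induced in depth $k+1$. This group is an $\mathcal O_S$-module. In coordinates, it is free, with $d$ basis vectors for each monomial of degree $qp^k$.
\end{dem}

\begin{rem}\label{remretr}
Take $e=1$ and $A$ $p$-torsion-free. The restriction of $\Psi$ to $\Ker(\rho)$ is a linear map $\psi:\Sym^q(V)\to V^{[1]}:=\Phi^*(V_\RR)$. The coordinates above show that $\Psi\mapsto\psi$ identifies $\UU(A)$ with the set of linear maps whose reduction mod $p$ is a retraction of the Verschiebung $x\mapsto x^q$.
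\end{rem}

\section{The Uplifting Pattern.}\label{secUP}

\subsection{Suspension.}
Keep the notation of Theorem A. The group $\Gamma$ acts on $V_\RR$, $V$ and $\RR(V)$ through $\Gamma_0$. The symbol $(\theta)$ means that this action is multiplied by $\theta$. Upon choosing a splitting, the extension $E$ is given by a Hochschild cocycle $C:\Gamma\to V(\theta)$.

\begin{defi}[\cite{F}, \S13 for $e=1$]
The \emph{suspension} of $C$ is the scheme
\[\Gamma':=\{(g,y)\in\Gamma\times\RR(V)\ :\ \rho(y)=C(g)\},\]
with the group law $(g,y)(g',y'):=(gg',\ y+\theta(g)gy')$.
\end{defi}

\noindent As a $\Gamma$-scheme, $\Gamma'$ is $\Gamma\times\prod_{i<e}\Sym^{qp^i}(V)$. A homomorphism $\sigma:G\to\Gamma(A)$ lifts to $\Gamma'(A)$ if and only if the cocycle $C\circ\sigma$ lifts to $\RR(V)(\theta)$.

Let $T$ be an affine $\Gamma_0$-scheme. An extension $0\to V_\RR(\theta)\to E_\RR\to\RR\to0$ of $\Gamma'\RR$-bundles over $T$ splits if the action is forgotten. It is therefore given by a morphism $C_\RR:\Gamma'\times T\to V_\RR$, such that
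\begin{equation}\label{eqcocycle}
C_\RR(hh',t)=C_\RR(h,t)+\theta(h)\,h\,C_\RR(h',h^{-1}t).
\end{equation}
It lifts $E$ when $\rho\circ C_\RR$ is cohomologous to $C$.

\subsection{Proof of Theorem A}
The scheme $\UU$ is that of Proposition \ref{propU}. For (1), put
\[C_\RR((g,y),u):=\Psi_u(y).\]
Its reduction is $\rho(y)=C(g)$. By linearity of $\Psi_u$ and by (\ref{eqequiv}),
\[\Psi_u(y+\theta(g)gy')=\Psi_u(y)+\theta(g)\,g\,\Psi_{g^{-1}u}(y'),\]
which is (\ref{eqcocycle}). Pulling back this cocycle proves the `if' part of (2).

For the converse, take $\Gamma:=V\rtimes(\Gamma_0\times\RR^\times)$, where $(g,\lambda)$ acts on $V$ as $\rho(\lambda)g$. Let $\theta$ and $C$ be the projections to $\RR^\times$ and to $V$. Then
\[\Gamma'=\RR(V)\rtimes(\Gamma_0\times\RR^\times).\]
Let $C_\RR$ be a lift over $T$. For $y\in\RR(V)$ and $t\in T$, put $\Psi_t(y):=C_\RR(y,t)$. The normal subgroup $\RR(V)$ acts trivially on $T$ and on $V_\RR$. Hence $\Psi_t$ is additive, and $\rho\circ\Psi_t=\rho$. For $h=(g,\lambda)$, apply (\ref{eqcocycle}) to both sides of $hy=(hyh^{-1})h$. This gives
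\begin{equation}\label{eqconj}
\Psi_t(\lambda gy)=\lambda g\,\Psi_{g^{-1}t}(y).
\end{equation}
Taking $g=1$ shows that $\Psi_t$ commutes with $\RR^\times$. By Lemma \ref{lemR}(2), it is $\RR$-linear. So $t\mapsto\Psi_t$ is a morphism $T\to\UU$. Taking $\lambda=1$ shows that it is equivariant.\hfill$\square$

\subsection{Lifting the Verschiebung is not enough.}
Take $e=1$ and $r=0$, so that $\RR=\W_2$. Over a $p$-torsion-free base, the uplifting scheme of \cite{F}, Definition 12.1, is the torsor $\UU^\sharp$ of linear maps $V^{[1]}\to\Sym^p(V)$ that lift the mod $p$ Verschiebung. Proposition 14.4 of \cite{F} asserts that item (1) of Theorem A holds over $\UU^\sharp$, for $\theta=1$.

\begin{prop}\label{propcounter}
Let $S=\Spec(\Z)$. Let $\Gamma_0=\W_2^\times$ act on $V_\RR=\W_2$ by multiplication. Let $\Gamma=V\rtimes\Gamma_0$, let $\theta=1$, and let $C$ be the projection to $V$. Then $C$ does not lift over $\UU^\sharp$, upon suspension.
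\end{prop}
\begin{dem}
Here $\UU^\sharp=\Spec(\Z[u])$, and the universal lift of the Verschiebung is $s:=1+pu$. An element $\lambda\in\Gamma_0$ multiplies $s$ by $\rho(\lambda)^p/\Phi(\lambda)$. One has $\Gamma'=\W_2\rtimes\Gamma_0$, where $\lambda$ acts on $\RR(V)=\W_2$ through $\tau(\rho(\lambda))$.

Assume that a lift exists. As in the proof of (\ref{eqconj}), it restricts to a family of additive maps $\Psi_u:\W_2\to\W_2$, with $\rho\circ\Psi_u=\rho$ and
\[\Psi_u(\tau(\rho(\lambda))y)=\lambda\Psi_{\lambda^{-1}u}(y).\]
Put $f:=\Phi(\Psi_u(1))\in\Z[u]$. Since $\rho(\Psi_u(1))=1$, one has $f\equiv1$ mod $p$. Now view $f$ in $\Q[u]=\Q[s]$. For every $a\in\Q^\times$, there is a $\lambda\in\Gamma_0(\Q)$ with $\rho(\lambda)=1$ and $\Phi(\lambda)=a$. The last display then gives $f(s)=af(as)$. A polynomial with this property is zero, a contradiction.
\end{dem}

\begin{rem}
In \cite{F}, Definition 12.10, a retraction is manufactured out of a lift by identifying $\det(V^{[1]})$ with $\det(V)^{\otimes p}$. These line bundles agree mod $p$. Over $\Z$ they need not be equivariantly isomorphic: above, they are the distinct characters $\Phi$ and $\rho^p$.
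\end{rem}

\section{Relation to cyclotomic pairs.}\label{seccyclo}

\subsection{A Radon inversion formula.}
Let $M$ be an $\F_p$-vector space of dimension $d\geq1$. Let $\mathcal F$ be the $\Z_p$-module of functions $f:M^*\to\Z_p$, such that $f(tv)=\tau(t)f(v)$ for all $t\in\F_p$. It is a direct summand of the permutation $\GL(M)$-module of all functions on $M^*$.

For $0\neq v\in M^*$, let $\delta_v\in\mathcal F$ be the function supported on the line $\F_pv$, with $\delta_v(v)=1$. Choosing one $v$ on each line gives a basis of $\mathcal F$. For $m\in M$, let $\hat m\in\mathcal F$ be the function $v\mapsto\tau(v(m))$. Reduction of $\hat m$ embeds $M$ in $\mathcal F/p$. Put
\[\tilde M:=\{f\in\mathcal F\ :\ (f\bmod p)\in M\}.\]
This lattice surjects onto $M$. It is generated by the $\hat m$'s and the $p\delta_v$'s. Below, $\RR(M)$ stands for its group of $\F_p$-points.

\begin{prop}\label{propradon}
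If $r\geq d-2$, there is a $\GL(M)$-equivariant homomorphism
\[\Theta:\tilde M/p^{e+1}\mathcal F\longrightarrow\RR(M),\]
compatible with the projections to $M$.
\end{prop}
\begin{dem}
Let $\mathcal D$ be the $\Z_p$-module with generators $\langle m\rangle$ for $m\in M$, and relations $\langle tm\rangle=\tau(t)\langle m\rangle$ for $t\in\F_p$. It is free, of the same rank as $\mathcal F$. For $v\neq0$, put
\[D_v:=\sum_{v(m)=1}\langle m\rangle-\sum_{v(m)=0}\langle m\rangle.\]
The map $\mathcal D\to\mathcal F$, $\langle m\rangle\mapsto\hat m$ sends $D_v$ to $p^{d-1}\delta_v$. Indeed, the value of its image at $v$ is $p^{d-1}$. A form $v'$ that is independent of $v$ takes each value $p^{d-2}$ times on both index sets, so the value at $v'$ is zero. Hence $\mathcal D[1/p]\to\mathcal F[1/p]$ is bijective.

Let $B:=\Sym(M)$, and let $B'$ be its perfection. The map $\mathcal D\to\W(B)$, $\langle m\rangle\mapsto\tau(m)$ thus induces an equivariant linear map
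\[\Theta:\mathcal F\longrightarrow\W(B')[1/p],\qquad\Theta(\hat m)=\tau(m),\qquad\Theta(\delta_v)=p^{1-d}F_v,\]
where $F_v\in\W(B)$ is the image of $D_v$. The $j$-th coordinate of $F_v$ is homogeneous of degree $p^j$.

We claim that this coordinate vanishes for $j<d-1$. Pick $m_1$ with $v(m_1)=1$, so that $B=\Sym(\Ker(v))[m_1]$. The vector $F_v$ is fixed by the $p^{d-1}$ substitutions $m_1\mapsto m_1+a$, for $a\in\Ker(v)$. By Lemma \ref{lemtrans}, its coordinates of index $j<d-1$ do not involve $m_1$. But substituting $m_1=0$ makes the two sums defining $F_v$ cancel. The claim follows.

Write $F_v=\Ver^{d-1}(y_v)$. The $j$-th coordinate of $y_v$ has degree $p^{d-1+j}$. Then $\Theta(\delta_v)=\frob^{1-d}(y_v)$ lies in $\W(B')$. So $\Theta$ induces a map $\mathcal F/p^{e+1}\to\W_{e+1}(B')$. Moreover,
\[\Theta(p\delta_v)=\Ver(\frob^{-r}(b)),\qquad b:=\frob^{r+2-d}(y_v).\]
Since $r\geq d-2$, the vector $b$ lies in $\W(B)$. Its $j$-th coordinate has degree $qp^j$. Via Lemma \ref{lemR}(3), $\Theta(p\delta_v)$ is thus an element of $\RR(M)$, with projection $0$. Likewise $\Theta(\hat m)=\tau(m)$ is an element of $\RR(M)$, with projection $m$. These elements generate the image of $\tilde M$.
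\end{dem}

\subsection{Lifting cocycles.}
We prove the lifting statement of Theorem B under a weaker hypothesis, which is needed in Section \ref{secdesc}.

\begin{thm}\label{thmlift}
Let $G_0$ be a finite quotient of $G$, acting on an $\F_p$-algebra $A$ and on a bundle $V$ over $A$. Assume that $(G,\Z/p^{e+1}(1))$ is $(1,e)$-cyclotomic over $G_0$. Let $C:G_0\to V(1)$ be a cocycle, whose values span an $\F_p$-vector space $M$ of dimension $d\leq r+2$. Then the inflation of $C$ lifts to a cocycle $G\to\RR(V)(1)$.
\end{thm}
\begin{dem}
We may assume $d\geq1$. The cocycle relation shows that $M$ is $G_0$-stable. The inclusion $M\subset V$ induces an equivariant map $\RR(M)\to\RR(V)$. So we may replace $V$ by $M$.

View $C$ as a cocycle with values in $(\mathcal F/p)(1)$. Since $\mathcal F$ is a summand of a permutation module, Shapiro's Lemma and Definition \ref{defiover} show that its class lifts to $H^1(G,(\mathcal F/p^{e+1})(1))$. Adjusting by a coboundary, we find a cocycle $\tilde C$ whose reduction is exactly $C$. Its values lie in $(\tilde M/p^{e+1}\mathcal F)(1)$. Then $\Theta\circ\tilde C$ is the required lift.
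\end{dem}

\noindent In the language of Section \ref{secUP}, this says that a homomorphism $G\to\Gamma(A)$, along which $\theta$ becomes the cyclotomic character, factors through $\Gamma'(A)$ as soon as $r\geq d-2$.

\section{Optimality.}\label{secopt}

\subsection{The generic cocycle.}
Over fields containing $\C$, we identify $\mu_{p^n}$ with $\Z/p^n$, compatibly in $n$. We write $G_K$ for the absolute Galois group of $K$.

\begin{lem}\label{lemgeneric}
Let $G_0$ be a finite group, and let $M\neq0$ be a finite $\F_p[G_0]$-module. There exist a field $K\supset\C$, a surjection $G_K\to G_0$ and a cocycle $C:G_K\to M$, with the following property. Let $\mathcal M\to M$ be a homomorphism of finite $\Z_p[G_0]$-modules. If the class of $C$ lifts to $H^1(G_K,\mathcal M)$, then $\tilde M\to M$ lifts to a $G_0$-homomorphism $\phi:\tilde M\to\mathcal M$.
\end{lem}
\begin{dem}
Choose a field $F\supset\C$ and a surjection $G_F\to G_0$. Let $L$ be the kernel of the natural map $\Z[M^*]\to M^*$. This map is onto on invariants under any subgroup, and $H^1$ of a permutation lattice vanishes. Hence $H^1(H,L)=0$ for every open subgroup $H\subset G_F$.

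Let $\mathbb T$ be the $F$-torus with character lattice $L$. The inclusion $L\subset\Z[M^*]$ defines an isogeny onto $\mathbb T$, with kernel $M$. Put $K:=F(\mathbb T)$, and let $C$ represent the generic fiber of this isogeny.

Let $N\subset G_K$ be the absolute Galois group of $\bar F(\mathbb T)$. By Kummer theory, its maximal abelian pro-$p$ quotient is $N':=\Hom(\bar F(\mathbb T)^\times/\bar F^\times,\Z_p)$. Consider the exact sequence
\[0\to L\to\bar F(\mathbb T)^\times/\bar F^\times\to\mathrm{Div}(\mathbb T_{\bar F})\to0.\]
Its right term is a permutation module, so it splits $G_F$-equivariantly, by the vanishing above. Thus $N'\to\Hom(L,\Z_p)$ has an equivariant section.

A homomorphism $L\to\Z_p$ is the restriction of $\frac1pf$, for a unique function $f:M^*\to\Z_p$ that is linear mod $p$. So $\Hom(L,\Z_p)$ contains $\tilde M$. The restriction of $C$ to $N$ is the composite $N\to\Hom(L,\Z_p)\to M$, where the last arrow is $f\mapsto f\bmod p$.

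Since $N$ acts trivially on $\mathcal M$, a lift of the class of $C$ restricts to an equivariant homomorphism $N'\to\mathcal M$ over $M$. Compose it with $\tilde M\subset\Hom(L,\Z_p)\to N'$.
\end{dem}

\subsection{End of the proof of Theorem B}
Assume that $p$ is odd and that $r\leq d-3$. Apply Lemma \ref{lemgeneric} to a space $M$ of dimension $d$ and to $G_0=\GL(M)$. We show that $C$ does not lift to $\RR(M)$. A lift in depth $e$ would reduce to one in depth $1$, so we may take $e=1$.

Suppose that $\phi:\tilde M\to\RR(M)$ exists. Then $\phi(p\delta_v)=\nu_0(f_v)$, for a form $f_v\in\Sym^q(M)$ fixed by the stabiliser of $v$. Since $q<p^{d-1}$, Lemma \ref{lemtrans} gives $f_v\in\Sym^q(\Ker(v))$. The stabiliser of $v$ contains an element acting by $-1$ on $\Ker(v)$, and $q$ is odd. So $f_v=0$, and $\phi$ kills $p\mathcal F$. But for $m\neq0$, the element $\phi(\hat m)$ projects to $m$, whence
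\[\phi(p\hat m)=p\,\phi(\hat m)=\nu_0(m^q)\neq0,\]
by Lemma \ref{lemR}(3). This is a contradiction.\hfill$\square$

\subsection{Proof of Theorem C}
We may assume $V\neq0$. By Lemma \ref{lemR}(3), $\RR(k)=\W_{e+1}(k)$. So $V_{e+1}$ is the module of $k$-points of an $\RR$-bundle $V_\RR$, and (4) refers to $\UU(V_\RR)$.

$(1)\Rightarrow(2)$. This is Kummer theory.

$(2)\Rightarrow(3)$. Apply Lemma \ref{lemgeneric} to $M=V$ and $\mathcal M=V_{e+1}$, to get $\phi$. Define
\[\psi:\mathcal F/p\longrightarrow pV_{e+1}/p^2V_{e+1}\simeq V,\qquad f\mapsto\phi(pf).\]
Since $\phi(p\hat m)=p\phi(\hat m)$, this is a retraction of $V\subset\mathcal F/p$. Hence there are a finite permutation $\Z/p^{e+1}[G_0]$-module $Q$, and equivariant maps $\iota:V\to Q/p$ and $\pi:Q/p\to V$, with $\pi\iota=\mathrm{Id}$.

The map $m\mapsto\phi(\hat m)$ is an equivariant set-theoretic section of $V_{e+1}\to V$. So $V_{e+1}^H\to V^H$ is onto for every $H\subset G_0$, and $\pi$ lifts to $\tilde\pi:Q\to V_{e+1}$. The ring homomorphism $\mathrm{End}_{G_0}(Q)\to\mathrm{End}_{G_0}(Q/p)$ is onto, with nilpotent kernel. So the idempotent $\iota\pi$ lifts to an idempotent $\epsilon$. The restriction of $\tilde\pi$ to $\epsilon(Q)$ is a map of free $\Z/p^{e+1}$-modules that is bijective mod $p$. It is therefore bijective.

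Thus $V_{e+1}$ is a summand of $Q$. As $\W(k)$ is \'etale over $\Z_p$, the $\W(k)[G_0]$-module $V_{e+1}$ is a summand of $\W(k)\otimes_{\Z_p}V_{e+1}$, hence of $\W(k)\otimes_{\Z_p}Q$.

$(3)\Rightarrow(4)$. First let $V_\RR$ have a basis $(\tilde x_j)$ permuted by $G_0$. Evaluating polynomials at the $j$-th vector of the dual basis of $V$ gives a linear morphism $\mathrm{ev}_j:\RR(V)\to\RR$. Then $\Psi:=\sum_j\mathrm{ev}_j(\cdot)\,\tilde x_j$ is a fixed point of $\UU$. For a direct summand, compose $\Psi$ with the projection onto the summand, and with the map that its inclusion induces on Teichm\"uller lifts.

$(4)\Rightarrow(1)$. By Theorem \ref{thmlift}, every cocycle $G\to V(1)$ lifts to $\RR(V)(1)$. Compose with the equivariant map $\Psi:\RR(V)(k)\to V_{e+1}$ that the fixed point provides.\hfill$\square$

\section{One round of suspensions does not suffice.}\label{secD}

\subsection{The groups $G_0$ and $G_1$.}
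Let $M':=\F_p$ if $p$ is odd, and $M':=\F_2^2$ if $p=2$. Let $M'':=\F_p^2$ and $M:=M'\oplus M''$. Write $x=(x',x'')$ for the points of $M$, and $y=(y',y'')$ for those of $M^*$. The additive group $P:=\Hom(M'',M')$ acts on these spaces, by the mutually dual formulas
\[w\cdot x=(x'+wx'',\,x''),\qquad w\cdot y=(y',\,y''-y'w).\]
Put
\[Z:=M\oplus M^*,\qquad G_0:=Z\rtimes P.\]
This group has the order stated in Theorem D. The projections $G_0\to M^*$ and $G_0\to M$ are cocycles. Let $c\in H^2(G_0,\F_p)$ be their cup-product, for the duality pairing. If $(x_i)$ and $(y_i)$ are dual coordinates, adapted to $M'\oplus M''$, then
\begin{equation}\label{eqc}
c|_Z=\sum_iy_i\cup x_i.
\end{equation}

Let $E$ be the direct sum of the complex representations $\mathrm{Ind}_H^{G_0}(\chi)$, over all subgroups $H\subset G_0$ and all characters $\chi:H\to\C^\times$. It has coordinates $(t_j)_{j\in\mathcal J}$, that $G_0$ permutes up to scalars. Let $\mathbb T\subset E$ be the torus where no coordinate vanishes. An element of order $p$ rescales some coordinate non-trivially, so $G_0$ acts freely on $\mathbb T$. Put $X:=\mathbb T/G_0$. Let $G_1$ be the pro-$p$ completion of the fundamental group of $X(\C)$. It is an extension of $G_0$ by $\Z_p^{\mathcal J}$.

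Item (1) of Theorem D holds. Indeed, let $\chi$ be a character of $H$, of order $n$. Some coordinate $t$ is rescaled by $H$ through $\chi$. Then $t^n$ defines a map $\mathbb T/H\to\C^\times$. The induced homomorphism $\pi_1(\mathbb T/H)\to\Z$ reduces mod $n$ to $\chi$, for a suitable identification $\mu_n\simeq\Z/n$.

\subsection{A cycle class attached to $c$.}
Let $E^\circ\subset E$ be the open set where $G_0$ acts freely. Put $Y:=E^\circ/G_0$; it contains $X$ as an open subset. Write $\Ch:=\CH/p$. Since $E$ contains the regular representation, the complement of $E^\circ$ has codimension at least $|G_0|/2>p+1$. Therefore $\Ch^i(E^\circ/H)=\Ch^i(BH)$, for all $H\subset G_0$ and $i\leq p+1$ \cite{T1}. Recall also that the ring $\Ch^*(BH)$ is $\Sym(H^*)$, if $H$ is elementary abelian.

We use the following facts about the motivic cohomology $H^{a,b}$ of smooth complex varieties.
\begin{enumerate}
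\item[(a)] For $a\leq b$, the natural multiplicative map $H^{a,b}(-,\Z/p^m)\to H^a_{\text{\'et}}(-,\mu_{p^m}^{\otimes b})$ is an isomorphism (\cite{V2}, Theorem 6.17). Only $b\leq2$ is needed.
\item[(b)] One has $H^{2b,b}(-,\F_p)=\Ch^b$. The Bockstein $\beta$ is a graded derivation of bidegree $(1,0)$. It kills $\Ch^1$, and sends a class of $H^{1,1}(-,\F_p)$ to the associated line bundle.
\item[(c)] There is a natural additive operation $P^1$ on $H^{*,*}(-,\F_p)$, of bidegree $(2p-2,p-1)$. It kills $H^{1,1}$, and $P^1(\ell)=\ell^p$ for $\ell\in\Ch^1$. One has $P^1(\ell u)=P^1(\ell)u+\ell P^1(u)$ for such an $\ell$ and any $u$ (\cite{V1}, \S9). [The extra term of the Cartan formula for $p=2$ is a multiple of $\beta(\ell)=0$.]
\end{enumerate}

By (a), the class $c$ defines a class $\tilde c\in H^{2,2}(Y,\F_p)$. Put
\[\omega:=\beta P^1\beta(\tilde c)\in\Ch^{p+1}(Y)=\Ch^{p+1}(BG_0).\]

\begin{lem}\label{lemomega}
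\begin{enumerate}
\item If $c$ lifts to $H^2(G_1,\Z/p^2)$, then $\omega|_X=0$.
\item In $\Sym(Z^*)$, one has $\omega|_Z=\sum_i(x_iy_i^p-x_i^py_i)$.
\end{enumerate}
\end{lem}
\begin{dem}
(1) A lift on $G_1$ gives one in $H^2_{\text{\'et}}(X,\Z/p^2)$. By (a), $\tilde c|_X$ then lifts to $H^{2,2}(X,\Z/p^2)$. So $\beta(\tilde c)|_X=0$.

(2) Let $u_i,u_i'\in H^{1,1}(E^\circ/Z,\F_p)$ correspond to the characters $x_i,y_i$. Their Bocksteins are the classes $x_i,y_i\in\Ch^1(BZ)$. By (a) and (\ref{eqc}), $\tilde c|_Z=\sum u_i'u_i$. By (b) and (c),
\[u_i'u_i\ \overset{\beta}{\longmapsto}\ y_iu_i-x_iu_i'\ \overset{P^1}{\longmapsto}\ y_i^pu_i-x_i^pu_i'\ \overset{\beta}{\longmapsto}\ y_i^px_i-x_i^py_i.\]
\end{dem}

\begin{defi}
Let $\mathcal I\subset\Ch^{p+1}(BG_0)$ be the span of the classes
\[\Cor_H^{G_0}(\ell\gamma),\qquad H\subset G_0,\quad\ell\in\Ch^1(BH),\quad\gamma\in\Ch^p(BH).\]
\end{defi}

\begin{lem}\label{lemkernel}
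The kernel of the restriction $\Ch^{p+1}(Y)\to\Ch^{p+1}(X)$ is contained in $\mathcal I$.
\end{lem}
\begin{dem}
This kernel is spanned by the classes of subvarieties $D\subset Y\setminus X$, of codimension $p+1$ in $Y$. For $J\subset\mathcal J$, let $E_J\subset E$ be the subspace where $t_j=0$ for all $j\in J$, and let $H_J\subset G_0$ be its stabiliser. The morphism $(E_J\cap E^\circ)/H_J\to Y$ is finite. It is an immersion on the open set where no further coordinate vanishes.

Choose $J$ such that the generic point of $D$ lies in the image of this open set. Then $1\leq|J|\leq p+1$, and $D$ is the birational image of a subvariety $D'\subset(E_J\cap E^\circ)/H_J$. Since $E_J\cap E^\circ$ is open in a representation of $H_J$, the class of $D'$ is the restriction of some $\gamma\in\Ch^{p+1-|J|}(BH_J)$. Pushing it forward, first to $E^\circ/H_J$ and then to $Y$, we get
\[[D]=\Cor_{H_J}^{G_0}\big(c_{|J|}(E/E_J)\,\gamma\big).\]
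If $|J|=p$, then $\gamma$ has degree one, so $[D]\in\mathcal I$. Otherwise $|J|$ is prime to $p$. As $H_J$ is a $p$-group, $E/E_J$ then has a one-dimensional summand. Its top Chern class is a multiple of a class of degree one, so again $[D]\in\mathcal I$.
\end{dem}

\subsection{A computation in invariant theory.}
View $f\in\Sym^{p+1}(Z^*)$ as a polynomial in $(x,y)$. Let $\bar f$ be obtained by taking its component of degree $p$ in $x$ and degree one in $y$, and then setting $x''=0$.

\begin{prop}\label{propinv}
For every $f\in\mathcal I$, one has $\overline{f|_Z}=0$. Hence $\omega\notin\mathcal I$.
\end{prop}
\begin{dem}
The second claim follows from the first. Indeed, by Lemma \ref{lemomega}(2), $\overline{\omega|_Z}=-\sum x_i^py_i\neq0$, where the sum ranges over the coordinates of $M'$.

Consider a generator $\Cor_H^{G_0}(\ell\gamma)$ of $\mathcal I$. Suppose first that $H\not\supset Z$. Since $Z$ is normal, the double coset formula expresses the restriction to $Z$ as a sum of corestrictions from proper subgroups of $Z$. These vanish by the projection formula, because restriction from $Z$ to a subgroup is onto on $\Ch^*$.

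So let $H=Z\rtimes P'$, for a subgroup $P'\subset P$. We keep the names $\ell$ and $\gamma$ for their restrictions to $Z$, which are $P'$-invariant polynomials. The restriction of our generator is $\sum_{w\in P/P'}w\cdot h$, where $h:=\ell\gamma$.

\emph{The case $P'\neq P$.} Write $\bar h=y'(h')+y''(h'')$. Here $h'$ and $h''$ are polynomials in $x'$, with coefficients in $M'$ and in $M''$ respectively. As $P$ fixes the points $(x',0)$, one has
\[\overline{w\cdot h}=\bar h+y'(wh'').\]
Thus $wh''=0$ for all $w\in P'$, and
\[\overline{\sum_{w\in P/P'}w\cdot h}=[P:P']\,\bar h+y'\Big(\Big(\sum_{w\in P/P'}w\Big)h''\Big).\]
The first term vanishes. The sum of all elements of the non-zero $\F_p$-vector space $P/P'$ is zero, unless this space has two elements. In that remaining case $p=2$ and $\dim(M')=2$. The annihilator in $P$ of a non-zero vector of $M''$ then has index $4$, so it does not contain $P'$. Hence $h''=0$. The second term thus vanishes in all cases.

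\emph{The case $P'=P$.} An invariant linear form is a sum $\ell=\ell_1(x'')+\ell_2(y')$. Therefore $\bar h=\ell_2(y')\gamma_0(x',0)$, where $\gamma_0(x):=\gamma(x,0)$ is a $P$-invariant form of degree $p$ on $M$. Let $x''_1,x''_2$ be the coordinates of $M''$. As a polynomial in any one coordinate of $x'$, the form $\gamma_0$ is invariant under the $p^2$ translations by $\F_px_1''+\F_px_2''$. By Lemma \ref{lemtrans}, it does not involve $x'$. So $\gamma_0(x',0)=0$, and $\bar h=0$.
\end{dem}

\subsection{End of the proof of Theorem D}
By Proposition \ref{propinv} and Lemma \ref{lemkernel}, $\omega|_X\neq0$. By Lemma \ref{lemomega}(1), the class $c$ does not lift to $H^2(G_1,\Z/p^2)$.\hfill$\square$

\begin{coro}
For every prime $p$, the group $\CH^{p+1}(BG_0)$ is not generated by transferred Euler classes.
\end{coro}
\begin{dem}
A representation of dimension $p+1$ of a $p$-group has a one-dimensional summand. So the transfer of its Euler class lies in $\mathcal I$, mod $p$. But $\omega\notin\mathcal I$.
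\end{dem}

\subsection{Consequence for descent.}\label{secdesc}

\begin{coro}\label{corodesc}
Let $\Gamma$ be a flat affine group scheme over $\Z$, and let $\sigma:G_0\to\Gamma(\F_p)$ be a homomorphism. Let $\Gamma'\to\Gamma$ be a fibered product of finitely many suspensions, in any depth, with $\theta=1$ and $r\geq|G_0|$. Then $\sigma$ lifts to a continuous homomorphism $\sigma':G_1\to\Gamma'(\F_p)$. No cohomology class of $\Gamma'$ specialises along $\sigma'$ to a lift of $c$ mod $p^2$.
\end{coro}
\begin{dem}
By Theorem D(1), the group $G_1$ with the trivial twist is $(1,e)$-cyclotomic over $G_0$, for every $e$. The values of a cocycle of $G_0$ span a space of dimension less than $|G_0|$. So Theorem \ref{thmlift} provides $\sigma'$. The last assertion is Theorem D(2).
\end{dem}

In \cite{DCF3}, \S3, a class $C_{\mathrm{vers}}$ is built on such a fibered product $\Gamma_{\mathrm{vers}}$, so as to specialise to a given class of a finite group. One of the suspensions used there is relative to a bundle $\mathcal V$ over a projective space. This makes no difference: if $V_0$ is its module of global sections, a lift to $\RR(V_0)$ induces a lift to the global sections of $\RR(\mathcal V)$. The descent statement of \cite{DCF3}, \S3.7 asserts that $C_{\mathrm{vers}}$ lifts to coefficients that specialise to $\RR(\F_p)=\Z/p^2$. Applied to our class $c$, with $r\geq|G_0|$, this contradicts Corollary \ref{corodesc}. That statement is therefore false for $n=2$.

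\begin{mot}
A proof of (S) has to apply Kummer theory to the subgroups that Kummer theory itself creates.
\end{mot}

We end with the problem that we were not able to settle. A negative answer would disprove (S).

\begin{qu}
Let $G\to G_0$ be a homomorphism, where $G$ is a pro-$p$-group all of whose open subgroups have torsion-free abelianisation. Must the pull-back of $c$ lift to $H^2(G,\Z/p^2)$?
\end{qu}

\end{document}
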